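# Circle patterns by minimizing the sum of the radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bobenko–Springborn existence and uniqueness theorem for circle patterns with prescribed intersection angles and cone angles. One argument covers euclidean and hyperbolic geometry, with or without boundary. We put a cap on the radii, require that no circle below the cap has too large an angle at its centre, and minimize the sum of the radii. The proof uses elementary facts about one triangle and the Bolzano–Weierstrass theorem. We also derive the higher genus version of Rivin's theorem from a single Euler count.

## 1. The theorem

Let $\Sigma$ be a finite cell decomposition of a compact connected oriented surface, with or without boundary. It need not be regular. Let $F$ be its set of faces and $E$ its set of interior edges. We write $e=fh$ if $f$ and $h$ are the faces on the two sides of $e$; possibly $f=h$. The dual graph, with vertex set $F$ and edge set $E$, is connected.

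The data are interior intersection angles $\theta^*\in(0,\pi)^E$ and centre angles $\Phi\in(0,\infty)^F$. Put $\theta_e=\pi-\theta^*_e$. We fix a geometry, euclidean or hyperbolic.

**Kites.** For $e\in E$ and $x,y>0$, take a triangle $PXY$ with $|PX|=x$, $|PY|=y$ and angle $\theta_e$ at $P$. Together with its mirror image in the line $XY$, it forms a kite $K_e(x,y)$, which need not be convex. The circles through $P$ with centres $X$ and $Y$ meet at the interior angle $\theta_e^*$. Let $a_e(x,y)$ be the angle of the kite at $X$. Its angle at $Y$ is then $a_e(y,x)$.

**Circle patterns.** We use the definition of [BS, §2] and [S, §2.1]. Join a centre in each face to the corners of that face. Each interior edge $e$ becomes a diagonal of a quadrilateral. A *circle pattern* realizes these quadrilaterals geometrically, so that all sides at the centre of $f$ have a common length $r_f$, and the angles at the two ends of $e$ are $\theta_e$. Cone singularities are allowed at vertices and centres.

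By side-angle-side, the quadrilateral of $e=fh$ is $K_e(r_f,r_h)$. Conversely, for any $r\in(0,\infty)^F$ these kites can be glued, because matching sides have equal lengths. So a pattern up to isometry is the same as a vector $r$ of radii. Its total angle at the centre of $f$ is
$$\alpha_f(r)=\sum_{e=fh}a_e(r_f,r_h),$$
where the sum is over the interior edges of $f$, and an edge $e=ff$ is counted twice. This is the cone angle for an interior face and the Neumann boundary angle for a boundary face. We call $r$ a *solution* if $\alpha_f(r)=\Phi_f$ for all $f$.

For $A\subseteq F$, let $E(A)$ be the set of interior edges incident with a face in $A$. We write $\Phi(A)=\sum_{f\in A}\Phi_f$, and likewise for sums of $\theta$ and $\theta^*$ over sets of edges. Call $A$ *trivial* if $A=\emptyset$, or if $A=F$ and the geometry is euclidean.

**Theorem 1** (Bobenko–Springborn [BS, Theorem 3]; [S, Theorem 1.8]). *A circle pattern with intersection angles $\theta^*$ and centre angles $\Phi$ exists if and only if*
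$$\Phi(A)\le 2\theta^*(E(A))\quad\text{for all }A\subseteq F,\text{ with equality exactly when $A$ is trivial.}\tag{H}$$
*It is unique up to similarity in the euclidean case and up to isometry in the hyperbolic case.*

This is the fundamental theorem of Springborn's thesis [S], from which its other existence and uniqueness theorems are deduced.

## 2. Previous proofs and what is new

Related earlier results are due to Bowditch [Bd], Rivin [R] and Leibon [L]. The known approaches to Theorem 1 are the following.

* **Variational proofs.** The original proof [BS, S] extends the method of Colin de Verdière [C]. It builds a dilogarithm functional for each geometry and computes its Hessian. It then obtains a minimum from a coherent angle system, which is supplied by the feasible flow theorem. Guo [G, §4] gives a dual proof of the hyperbolic case using linear programming duality.
* **The continuity method.** The simplest complete proof I know is Guo's [G, §§2–3], following Thurston [Th] and Marden–Rodin [MR]. For each geometry separately, it shows that $r\mapsto\alpha(r)$ is injective (up to scale in the euclidean case), open and proper as a map to the polytope (H). Openness is deduced from injectivity, which is Brouwer's invariance of domain. Hyperbolic properness uses cosine-law computations for radii tending to $0$ and to $\infty$.
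* **Flows.** Ge, Hua and Zhou [GHZ] obtain such patterns as limits of combinatorial Ricci flows.
* **Monotone methods.** Perron's method was developed for circle packings by Beardon–Stephenson [BeS] and Bowers [Bw]. Felsner and Rote [FR] treat right-angled planar patterns by an infinite monotone iteration. Li, Hu, Qi and Sun [LHQS] use Perron's method for Nie's spherical analogue [N] of Theorem 1. They remark that it can also be used for the hyperbolic and euclidean theorems, but the proof they give is for the spherical one.

The usual Perron family consists of all $r$ with $\alpha_f(r)\le\Phi_f$ for every $f$. In the euclidean case there is an obstacle to using it. Under (H) we have $\sum_f\alpha_f(r)=\sum_f\Phi_f$ for every $r$, so each member of the family is already a solution. Showing that the family is nonempty is the whole problem.

**What is new** is the existence proof in Section 4. We fix a cap $R$ and impose $\alpha_f(r)\le\Phi_f$ *only where* $r_f<R$. The resulting family contains the constant vector $R$ in either geometry, and one minimizing sequence for $\sum_f r_f$ yields a solution.

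Compared with Guo's proof, this removes invariance of domain, the properness analysis at infinity, and the dependence of existence on uniqueness. No other theorem takes their place. Compared with the monotone methods, it needs no iteration and no lattice property, and it covers both geometries at once. No derivative is taken anywhere.

Summing angles over a set of circles is Thurston's idea, and our necessity and uniqueness arguments are condensed forms of Guo's. Minimizing a linear function under monotone constraints is familiar from complementarity theory [Ta]. No result from any of these papers is used below.

## 3. One kite, and a set of kites

If $E=\emptyset$, there is no solution and (H) fails. So assume $E\ne\emptyset$. Then $E(A)\neq\emptyset$ for every nonempty $A$.

**Lemma 2.** *Fix an edge and omit it from the notation.*

**(a)** *The angle $a(x,y)$ is positive, continuous, and strictly increasing in $y$. It tends to $0$ if $y\to0$ and $x$ tends to a finite positive limit.*

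**(b)** *We have $a(x,y)+a(y,x)=2\theta^*-d(x,y)$, where $d=0$ in the euclidean case. In the hyperbolic case $d$ is positive and strictly increasing in each variable, and it tends to $0$ if one variable tends to $0$ while the other stays bounded.*

**(c)** *In the hyperbolic case $a(x,x)\to0$ as $x\to\infty$.*

*Proof.* Let $X$ and $Y$ slide on two fixed rays from $P$. Moving $Y$ outward enlarges the triangle $PXY$, so it increases both the area and the angle at $X$. If $Y\to P$ and $X$ stays in a bounded set, the area tends to $0$. If in addition $X$ converges to a point other than $P$, the angle at $X$ tends to $0$.

This proves (a). It also proves (b), because the angle sum of the kite is $2\pi-d$, where $d$ is $0$ in the euclidean plane and is the area of the kite in the hyperbolic plane.

For (c), the altitude from $P$ cuts the isosceles triangle into two right triangles. In each of them, $\cot\frac{a(x,x)}2\cot\frac\theta2=\cosh x$. ∎

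By (a), shrinking the other circles cannot increase the angle at a centre:
$$\text{if }s\le r\text{ coordinatewise and }s_f=r_f,\text{ then }\alpha_f(s)\le\alpha_f(r).\tag{1}$$

Now add the angles at the centres of all faces in a set $A$. By (b), an edge with both sides in $A$ contributes $2\theta_e^*-d_e$. An edge with only one side in $A$ contributes the same amount, minus the angle at the other centre. Hence
$$\sum_{f\in A}\alpha_f(r)=2\theta^*(E(A))-D_A(r),\tag{2}$$
where
$$D_A(r)=\sum_{e=fh\in E(A)}d_e(r_f,r_h)\;+\sum_{\substack{e=fh\\ f\in A,\ h\notin A}}a_e(r_h,r_f).$$

**Lemma 3.**

**(a)** *If $A$ is trivial, then $D_A=0$. Otherwise $D_A$ is positive, and it strictly decreases when all radii in $A$ are decreased and the others are kept fixed.*

**(b)** *If positive vectors $r^n$ converge to $r\in[0,\infty)^F$ and $A=\{f:r_f=0\}$, then $D_A(r^n)\to0$.*

*Proof.* For trivial $A$, the first sum vanishes and the second is empty. Let $A$ be nontrivial. In the hyperbolic case the first sum is nonempty. In the euclidean case the second sum is nonempty, since the dual graph is connected. All the claims now follow term by term from Lemma 2(a) and (b). ∎

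## 4. Proof of Theorem 1

**Necessity.** For a solution $r$, equation (2) reads $\Phi(A)=2\theta^*(E(A))-D_A(r)$. Lemma 3(a) gives (H).

**Uniqueness.** Suppose $r\ne r'$ are solutions. In the euclidean case we may assume, by rescaling, that they agree on some face. After exchanging $r$ and $r'$ if necessary, the set $A=\{f:r_f>r'_f\}$ is nontrivial. The vector $m=\min(r,r')$ equals $r'$ on $A$ and $r$ elsewhere. Therefore
$$\Phi(A)=\sum_{f\in A}\alpha_f(r)<\sum_{f\in A}\alpha_f(m)\le\sum_{f\in A}\alpha_f(r')=\Phi(A),$$
where the first inequality follows from (2) and Lemma 3(a), and the second from (1). This is a contradiction.

**Existence.** Assume (H). In the euclidean case put $R=1$, and note that (2) and (H) give
$$\sum_{f\in F}\alpha_f(r)=\sum_{f\in F}\Phi_f\quad\text{for every }r.\tag{3}$$
In the hyperbolic case use Lemma 2(c) to choose $R$ so large that
$$\alpha_f(R,\dots,R)\le\Phi_f\quad\text{for every }f.\tag{4}$$

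Call $r\in(0,R]^F$ *admissible* if every face $f$ satisfies
$$r_f=R\qquad\text{or}\qquad\alpha_f(r)\le\Phi_f .$$
The vector $(R,\dots,R)$ is admissible. Choose admissible vectors $r^n$ whose coordinate sums tend to the infimum over all admissible vectors. Passing to a subsequence, assume $r^n\to r\in[0,R]^F$.

Let $A=\{f:r_f=0\}$. For large $n$, the radii in $A$ are below $R$, so
$$\alpha_f(r^n)\le\Phi_f\quad\text{for all }f\in A.\tag{5}$$
Sum over $A$ and let $n\to\infty$. By (2) and Lemma 3(b), we get $2\theta^*(E(A))\le\Phi(A)$. So $A$ is trivial by (H).

*Case 1: $A=F$ and the geometry is euclidean.* By (3) and (5), $r^n$ is a solution for large $n$.

*Case 2: $A=\emptyset$.* By continuity $r$ is admissible, and it has the least possible sum. Suppose that $\alpha_f(r)<\Phi_f$ for some $f$, and decrease $r_f$ slightly. This strict inequality persists, and by (1) no other $\alpha_h$ increases. So the new vector is admissible and has a smaller sum, which is impossible. Hence
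$$\alpha_f(r)\ge\Phi_f\quad\text{for all }f.$$
In the euclidean case, equality follows from (3). In the hyperbolic case, the reverse inequality holds by admissibility if $r_f<R$, and by (1) and (4) if $r_f=R$. So $r$ is a solution. ∎

This completes the proof of the main theorem. The remaining sections are applications.

## 5. Closed surfaces without cone points

The second main result of [BS] is an analogue of Rivin's theorem on ideal polyhedra for surfaces of positive genus. In [S], its necessity is proved by a Gauss–Bonnet argument. Its sufficiency is proved by a generalized Euler formula, which is derived from Lefschetz duality. We obtain both directions from one count.

Let the surface be closed, of genus $g\ge1$. Use euclidean geometry if $g=1$ and hyperbolic geometry if $g>1$. The dual decomposition $\Sigma^*$ has vertex set $F$, edge set $E$, and one polygon for each vertex of $\Sigma$.

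Think of $\Sigma^*$ as a collection of disjoint polygons with their sides glued in pairs. A *piece* is a connected surface obtained by taking some of the polygons and performing some of the gluings. A *disc* is a piece homeomorphic to a closed disc. These are the discs cut out of $\Sigma^*$ in [BS], and the immersed discs with embedded interior in [S]. For a piece $Q$, let $\theta(\partial Q)$ be the sum of $\theta$ over its unglued sides. An edge of $\Sigma^*$ may contribute twice.

**Theorem 4** ([BS, Theorem 4]; [S, Theorem 1.7]). *A circle pattern with exterior intersection angles $\theta$ and no cone singularities exists if and only if*
$$\theta(\partial\Delta)\ge2\pi\quad\text{for every disc }\Delta,\text{ with equality exactly when $\Delta$ has one polygon.}\tag{C}$$
*The surface and the pattern are unique up to similarity if $g=1$ and up to isometry if $g>1$.*

*Proof.* There are no singularities at the vertices of $\Sigma$ exactly when
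$$\theta\text{ sums to }2\pi\text{ over the sides of each polygon of }\Sigma^*.\tag{V}$$
Condition (C) also implies (V), since an unglued polygon is a disc. So we may assume (V). By Theorem 1, it remains to show that (C) is equivalent to (H) for $\Phi\equiv2\pi$.

Consider a piece $Q$ with $n$ polygons. Let $E_Q\subseteq E$ be its set of glued edges and $I_Q\subseteq F$ its set of interior vertices. Thus $f\in I_Q$ exactly when all edges at $f$ lie in $E_Q$. The boundary of $Q$ has as many vertices as edges, so $\chi(Q)=|I_Q|-|E_Q|+n$. By (V), $2\pi n=2\theta(E_Q)+\theta(\partial Q)$. Eliminating $n$ gives
$$\theta(\partial Q)-2\pi\chi(Q)=2\theta^*(E_Q)-2\pi|I_Q|.\tag{6}$$

*(H) implies (C).* Let $\Delta$ be a disc and put $I=I_\Delta$. Then $E(I)\subseteq E_\Delta$, and $I\ne F$ because $\Delta$ has boundary. By (6) and (H),
$$\theta(\partial\Delta)-2\pi=2\theta^*(E_\Delta)-2\pi|I|\ \ge\ 2\theta^*(E(I))-2\pi|I|\ \ge\ 0.$$
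Equality forces $I=\emptyset$ and then $E_\Delta=\emptyset$, so that $\Delta$ has one polygon. Conversely, if $\Delta$ has one polygon, then $\theta(\partial\Delta)\le2\pi$ by (V), so equality holds.

*(C) implies (H).* Let $A\subseteq F$ be nonempty. If $E(A)=E$, then (6) applied to the whole surface gives
$$2\theta^*(E(A))-2\pi|A|=4\pi(g-1)+2\pi|F\setminus A|.$$
This is nonnegative, and it is zero exactly when $A$ is trivial.

If $E(A)\ne E$, take all the polygons and glue them along exactly the edges in $E(A)$. Each resulting piece $Q$ has boundary, because the surface is connected and some edge is unglued. Each $f\in A$ is an interior vertex of one of the pieces. Summing (6) gives
$$2\theta^*(E(A))-2\pi|A|\ \ge\ \sum_Q\bigl(\theta(\partial Q)-2\pi\chi(Q)\bigr).$$
If $Q$ is not a disc, then $\chi(Q)\le0$ and its term is positive. If $Q$ is a disc, its term is nonnegative by (C). It is zero only if $Q$ has one polygon and $\theta(\partial Q)=2\pi$, and then $Q$ has no glued edge by (V). Since $E(A)\neq\emptyset$, some piece has a glued edge. So the sum is positive, as (H) requires. ∎

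The deductions of the theorems of Rivin, Koebe and Steinitz in [S] use the variational method only through the statement of Theorem 1. They therefore apply unchanged, and we do not repeat them.

## 6. The spherical analogue

The same proof gives the theorem treated in [N] and [LHQS], where it is stated for closed surfaces and $\theta^*\le\pi/2$. Glue spherical kites with radii in $(0,\pi/2)$. The circle of $f$ then has total geodesic curvature $\alpha_f(r)\cos r_f$.

**Theorem 5.** *Let $\theta^*\in(0,\pi)^E$ and $T\in(0,\infty)^F$. Radii $r\in(0,\pi/2)^F$ with total geodesic curvatures $T$ exist if and only if $T(A)<2\theta^*(E(A))$ for all nonempty $A\subseteq F$. They are unique.*

*Proof.* Redefine $a(x,y)$ as $\cos x$ times the kite angle at $X$. Let $d(x,y)$ be the area of the lens in which the two discs intersect. The two arcs bounding the lens have total geodesic curvatures $a(x,y)$ and $a(y,x)$. We check the hyperbolic form of Lemma 2, with $\pi/2$ in place of $\infty$.

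Part (a) holds as before. The identity in (b) is the Gauss–Bonnet formula for the lens, as in [N]. Moving $X$ or $Y$ outward along its ray enlarges its disc and strictly enlarges the lens. The lens lies in both discs, so its area tends to $0$ with either radius. Finally, $a(x,x)\le2\pi\cos x\to0$ as $x\to\pi/2$.

The hyperbolic case of Sections 3 and 4 uses no other property of the kites, so it applies with $T$ in place of $\Phi$. ∎

## References

[Bd] B. H. Bowditch, Singular Euclidean structures on surfaces, *J. London Math. Soc.* (2) 44 (1991).

[BeS] A. F. Beardon and K. Stephenson, The Schwarz–Pick lemma for circle packings, *Illinois J. Math.* 35 (1991).

[BS] A. I. Bobenko and B. A. Springborn, Variational principles for circle patterns and Koebe's theorem, *Trans. Amer. Math. Soc.* 356 (2004); arXiv:math/0203250.

[Bw] P. L. Bowers, The upper Perron method for labelled complexes with applications to circle packings, *Math. Proc. Cambridge Philos. Soc.* 114 (1993).

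[C] Y. Colin de Verdière, Un principe variationnel pour les empilements de cercles, *Invent. Math.* 104 (1991).

[FR] S. Felsner and G. Rote, On primal-dual circle representations, *2nd Symposium on Simplicity in Algorithms*, OASIcs 69 (2019), 8:1–8:18.

[G] R. Guo, A note on circle patterns on surfaces, *Geom. Dedicata* 125 (2007); arXiv:math/0703183.

[GHZ] H. Ge, B. Hua and Z. Zhou, Combinatorial Ricci flows for ideal circle patterns, *Adv. Math.* 383 (2021).

[L] G. Leibon, Characterizing the Delaunay decompositions of compact hyperbolic surfaces, *Geom. Topol.* 6 (2002).

[LHQS] L. Li, J. Hu, Y. Qi and Y. Sun, Perron's method and spherical ideal circle patterns with prescribed total geodesic curvatures, arXiv:2603.27363 (2026).

[MR] A. Marden and B. Rodin, On Thurston's formulation and proof of Andreev's theorem, in *Computational Methods and Function Theory*, Lecture Notes in Math. 1435, Springer, 1990.

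[N] X. Nie, On circle patterns and spherical conical metrics, *Proc. Amer. Math. Soc.* 152 (2024); arXiv:2301.09585.

[R] I. Rivin, Euclidean structures on simplicial surfaces and hyperbolic volume, *Ann. of Math.* 139 (1994).

[S] B. A. Springborn, *Variational Principles for Circle Patterns*, dissertation, TU Berlin, 2003; arXiv:math/0312363.

[Ta] A. Tamir, Minimality and complementarity properties associated with Z-functions and M-functions, *Math. Programming* 7 (1974).

[Th] W. P. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, Chapter 13.
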